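# A sharp criterion and a limit law for persistence in preferential attachment trees with vertex death

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a preferential attachment tree with vertex death, *persistence* means that the label of the living vertex of largest degree, divided by the label of the oldest living vertex, is tight. Lodewijks proved persistence for a class of models with convergent death rates. Assuming only the Malthusian condition, we give a necessary and sufficient condition for persistence, for arbitrary birth and death rates. Under hypotheses weaker than those of Lodewijks' theorem, we upgrade tightness to convergence to an explicit stationary process. These results settle both open problems stated in his paper, the second in the negative. We also show that the Malthusian condition cannot be weakened to finiteness of the Laplace transform.

## 1. Introduction

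### 1.1 The model

The model is due to Deijfen [2]. Fix $b_i>0$ and $d_i\ge0$ for $i\ge0$, and put $q_i=b_i+d_i$. At step 1 there is one living vertex, labelled 1. To pass from step $n$ to step $n+1$, choose a living vertex with probability proportional to $q_i$, where $i$ is its degree (number of children). With probability $d_i/q_i$ it dies. Otherwise it receives a living child labelled $n+1$.

Let $\mathcal S$ be the event that there are living vertices at every step, and write $\mathbb P_{\mathcal S}=\mathbb P(\cdot\mid\mathcal S)$. At step $n$, let $O_n$ be the smallest label of a living vertex and $\Delta_n$ the largest degree of a living vertex. Let $I_n$ be the smallest label of a living vertex of degree $\Delta_n$; this vertex is the *hub*. Following [9, 12], **persistence** means that $(I_n/O_n)_{n\geq1}$ is tight under $\mathbb P_{\mathcal S}$.

Define
$$
R=\inf_i q_i,\qquad \varphi_k=\sum_{i<k}\frac1{q_i},\qquad H_k=\sum_{i<k}\log\frac{q_i}{b_i},\qquad \hat\mu(u)=\sum_{k\ge1}\prod_{i<k}\frac{b_i}{q_i+u}.
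$$
The Malthusian condition of [9, 12] is

**(Ma)** There are $0<\lambda_0<\lambda$ with $\hat\mu(\lambda_0)<\infty$ and $\hat\mu(\lambda)=1$.

It implies $\mathbb P(\mathcal S)>0$. We also use the following two conditions, the second for a parameter $s\ge0$.

**(C1)** $\sum_i q_i^{-2}<\infty$.

**(C2$_s$)** There is $C<\infty$ such that $H_k-H_j\le C+s(\varphi_k-\varphi_j)$ for all $j\le k$.

Under (C1) we have $q_i\to\infty$, so $R$ is positive and attained.

### 1.2 Previous results

Without death, (C1) governs whether the hub eventually stabilises. See Dereich and Mörters [4], Galashin [7], Banerjee and Bhamidi [1], and Iyer [10]. Iyer [11], adapting an explosive construction of Galganov and Ilienko [8], showed that (C1) alone does not suffice.

Lodewijks [12, Theorem 2.1] treated the case $\sup_k H_k<\infty$, in which vertices can live forever. If $\hat\mu$ is finite somewhere, the hub then stabilises if and only if (C1) holds.

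When $H_k\to\infty$, every vertex dies. To our knowledge, the best results in this case are the following.

* Lodewijks [12, Theorem 2.6] assumes (Ma), (C1), $\varphi_k\to\infty$, $d_i\to d^*<R$, and a regularity assumption called $\mathcal K_\alpha$. He proves that $\log O_n$, $\log I_n$ and $\varphi_{\Delta_n}$ are tight after centring, and deduces persistence.
* Heydenreich and Lodewijks [9] prove that $I_n/O_n\to\infty$ in probability in two regimes, under regularity assumptions. In the first, $d_i\to d^*<R$ and (C1) fails. In the second, "rich die young" regime, the death rates at high degrees are large compared with $R$.

Open Problem 6.1 of [12] asks for a description of the difference between the birth times of the hub and the oldest vertex, as a process in the continuous-time embedding. Open Problem 6.2 asks whether (Ma), (C1) and $\varphi_k\to\infty$ imply persistence whenever the lifetime $L$ satisfies $\lim_{t\to\infty}-t^{-1}\log\mathbb P(L>t)<R$.

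### 1.3 New results

If (Ma) and some (C2$_s$) hold, then $\varphi_k\to\infty$. Otherwise $H_k$ would also be bounded, and $\hat\mu(\lambda)\ge\sum_{k\geq 1} e^{-H_k-\lambda\varphi_k}=\infty$.

Whenever $\varphi_k\to\infty$, let $H$ be the piecewise linear function with $H(\varphi_k)=H_k$ and $H=0$ on $(-\infty,0]$. Define $x_n$ and $\ell_n$ by
$$
\lambda x_n+H(x_n)=\log n,\qquad \ell_n=e^{H(x_n)}=ne^{-\lambda x_n},
$$
and put
$$
\mathbf X_n=\big(\log(O_n/\ell_n),\ \log(I_n/\ell_n),\ \varphi_{\Delta_n}-x_n\big).
$$

**Theorem 1.** *Assume (Ma). Persistence holds if and only if (C1) holds and (C2$_s$) holds for some $s\in[0,R)$. In that case $(\mathbf X_n)$ is tight under $\mathbb P_{\mathcal S}$.*

No convergence, boundedness or regularity of the rates is assumed, nor that $\varphi_k\to\infty$. For bounded $d$ and under (C1), condition (C2$_s$) reads
$$
\sup_{j\le k}\sum_{i=j}^{k-1}\frac{d_i-s}{q_i}<\infty .
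$$
So, given (Ma) and (C1), it suffices that $\limsup d_i<R$.

If $d_i\to d^*$, then $H(x)=d^*x+\mathcal K_\alpha(x)+O(1)$ in the notation of [12], and we recover [12, Theorem 2.6]. In the case $\sup_kH_k<\infty$, the "if" direction of the equivalence already follows from [12, Theorem 2.1].

For the limit theorem we assume
$$
\varphi_k\to\infty,\qquad H_k\to\infty,\qquad \lim_{x\to\infty}\big(H(x+y)-H(x)\big)=\theta y\quad(y\in\mathbb R) \tag{1}
$$
for some $\theta\in[0,\infty)$. The slopes of $H$ are $q_i\log(q_i/b_i)$. Hence (1) holds with $\theta=d^*$ in the setting of [12, Theorem 2.6].

Let $\mathcal E_i$ be independent standard exponential variables. Under (C1), put
$$
M=\sum_{i\ge0}\frac{\mathcal E_i-1}{q_i},\qquad \Phi(u)=\prod_{i\ge0}\frac{e^{-u/q_i}}{1-u/q_i}\quad(u<R).
$$
Let $p$ be the limiting fraction of steps that are births, given in (2) below. Let $\Pi$ be a Poisson process of points $(y,z,m)\in\mathbb R^3$ with intensity
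$$
p\,e^{y-z}\,dy\,dz\,\mathbb P(M\in dm).
$$
At time $r\in\mathbb R$, a point has *score* $w_r=(r-y)/\lambda-m$, and is *alive* if $z>r+\theta w_r$. Among the living points, let $\mathsf O(r)$ be the smallest $y$-coordinate and $\mathsf Y(r)$ the largest score. Let $\mathsf I(r)$ be the $y$-coordinate of the living point with that score. We show in Section 5 that these exist when $\theta<R$.

The intensity is invariant under simultaneous translation of $y$ and $z$. Therefore
$$
\mathbf X(r)=(\mathsf O(r)-r,\ \mathsf I(r)-r,\ \mathsf Y(r))
$$
is a stationary process.

**Theorem 2.** *Assume (Ma), (C1) and (1), and put $\alpha=1+\theta/\lambda$. If $\theta<R$, the following hold under $\mathbb P_{\mathcal S}$.*

**(a)** *If $n_1,\dots,n_k$ are functions of $n$ with $\log(\ell_{n_i}/\ell_n)\to r_i\in\mathbb R$, then $(\mathbf X_{n_i})_{i\le k}\Rightarrow(\mathbf X(r_i))_{i\le k}$.*

**(b)** *For $u>0$ and $w\in\mathbb R$,*
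$$
\mathbb P_{\mathcal S}(O_n>u\ell_n)\to \exp\Big(-\frac p\alpha\Phi(\theta)u^\alpha\Big),\qquad
\mathbb P_{\mathcal S}(\varphi_{\Delta_n}-x_n\le w)\to\exp\Big(-\frac p\alpha\Phi(-\lambda)e^{-(\lambda+\theta)w}\Big).
$$
*Let $\Theta,\Theta'$ be independent copies of $\exp\big(-(\lambda+\theta)\sum_i\frac{\mathcal E_i-1}{q_i-\theta}\big)$. For every $u\ge1$,*
$$
\mathbb P_{\mathcal S}(I_n\le uO_n)\to F(u):=\mathbb E\left[\frac{\Theta}{\mathbb E[\max(\Theta',u^{-\alpha}\Theta)\mid\Theta]}\right]\in(0,1).
$$

**(c)** *Almost surely, $I_n=O_n$ infinitely often and $\limsup_n I_n/O_n=\infty$.*

**(d)** *Let $I^{\rm ct}_t$ and $O^{\rm ct}_t$ be the birth times of the hub and of the oldest living vertex at time $t$ in the embedding of Section 2. Put $\rho(t)=\log\ell_{\lceil e^{\lambda t}\rceil}$. If $t_1,\dots,t_k$ are functions of $t$ with $\rho(t_i)-\rho(t)\to r_i$ as $t\to\infty$, then*
$$
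\big(\lambda(I^{\rm ct}_{t_i}-O^{\rm ct}_{t_i})\big)_{i\le k}\Rightarrow\big(\mathsf I(r_i)-\mathsf O(r_i)\big)_{i\le k}.
$$
*In particular, $t_i=t+a_i$ gives $r_i=\lambda\theta a_i/(\lambda+\theta)$.*

*If instead $\theta\ge R$, then $I_n/O_n\to\infty$ in $\mathbb P_{\mathcal S}$-probability.*

Part (d) answers Open Problem 6.1. The final assertion overlaps with [9] and is included to complete the dichotomy.

**Example.** Take $b_i=i+1$ and $d_i\equiv d\in(0,2)$. Then $\lambda=2-d$, $\theta=d$, and $\Theta$ is distributed as a constant multiple of $\mathcal E_0^2$. For every such $d$,
$$
\mathbb P_{\mathcal S}(I_n=O_n)\to\int_0^\infty\frac{x^2e^{-x}}{x^2+2(1+x)e^{-x}}\,dx\approx0.34 .
$$

**Theorem 3.**

**(a)** *There is a model with $b_i=i+1$ and $d_i\in\{1,3\}$ which satisfies (Ma), (C1), $\varphi_k\to\infty$ and $\lim_t-t^{-1}\log\mathbb P(L>t)=1<2=R$, and in which persistence fails.*

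**(b)** *There is a model with $d_i\equiv1$, $R=2$, $\mathbb P(\mathcal S)>0$ and $\hat\mu(2)<\infty$ which satisfies (C1), (C2$_1$) and $\varphi_k\to\infty$, and in which persistence fails.*

Part (a) answers Open Problem 6.2 negatively. Part (b) shows that (Ma) cannot be replaced in Theorem 1 by finiteness of $\hat\mu$ somewhere, in contrast with [12, Theorem 2.1].

**Methods.** We use the embedding of [2, 9, 12]. The role of the variable $M$ is familiar from [1, 12]. Obtaining Poisson limits by replacing birth times with deterministic approximations follows work on competing growth processes [3, 13]; see [6] for Poisson limits of high degrees under uniform attachment with freezing. The main new argument is the proof of necessity in Section 3.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. The embedding

A *life* consists of independent variables $\eta\sim\mathrm{Exp}(1)$ and $E_i\sim\mathrm{Exp}(q_i)$, $i\ge0$. Put
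$$
S_k=\sum_{i<k}E_i,\qquad D=\sup\{k:H_k<\eta\},\qquad L=S_{D+1}.
$$
The individual has children at the ages $S_k$, $1\le k\le D$, and dies at age $L$. Note that $\mathbb P(D\ge k)=e^{-H_k}$.

Start with one individual at time 0. Give the $j$-th individual to be born the $j$-th member of an i.i.d. sequence of lives. We call $j$ its *index*, and write $\eta_j,L_j,\dots$ for its variables. Let $\mathcal G_j$ be the $\sigma$-field generated by the first $j$ lives. The birth time $\sigma_j\in[0,\infty]$ of individual $j$ is $\mathcal G_{j-1}$-measurable.

Let $Z(t)$ count births in $[0,t]$, including that of the root, and let $N(t)$ count births and deaths. In all models considered here $\hat\mu$ is finite somewhere. Thus $\hat\mu(u)<1$ for large $u$, and $\mathbb EZ(t)\le e^{ut}/(1-\hat\mu(u))$. So there is no explosion.

Observed at the times $\tau_n=\inf\{t:N(t)\ge n\}$, the process is the discrete model. Given the whole discrete chain, which determines $\mathcal S$, the holding time $\tau_{n+1}-\tau_n$ is exponential with rate $Q(\tau_n)$. Here $Q(t)$ is the sum of $q_{\deg}$ over the living individuals.

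Individual $j$ has label $N(\sigma_j)\in[j,2j]$. Write $\mathsf i(t)$ and $\mathsf o(t)$ for the indices of the hub and of the oldest living individual at time $t$. Persistence is then equivalent to tightness of $\mathsf i(\tau_n)/\mathsf o(\tau_n)$.

We use two classical results, valid under (Ma).

* **Ratio theorem** [14, Theorem 6.3]. Let $\chi(a)$, $a\geq 0$, be a uniformly bounded nonnegative càdlàg function determined by the life. Almost surely on $\mathcal S$,
$$\frac1{Z(t)}\sum_{\sigma_j\le t}\chi_j(t-\sigma_j)\to\lambda\int_0^\infty e^{-\lambda a}\,\mathbb E\chi(a)\,da.$$
No $x\log x$ condition is needed.
* **Kesten–Stigum theorem** ([5]; [14, Proposition 1.1 and Theorem 5.4]). Put $\mathcal X=\sum_{k=1}^De^{-\lambda S_k}$. If $\mathbb E\mathcal X\log^+\mathcal X<\infty$, then $e^{-\lambda t}Z(t)\to W\in(0,\infty)$ almost surely on $\mathcal S$.

Let $Z_0(t)$ count the living childless individuals. By the ratio theorem, almost surely on $\mathcal S$,
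$$
\frac{Z(t+a)}{Z(t)}\to e^{\lambda a},\qquad \frac{Z_0(t)}{Z(t)}\to\frac{\lambda}{\lambda+q_0},\qquad \frac{Z(t)}{N(t)}\to p:=\frac1{1+\mathbb Ee^{-\lambda L}}. \tag{2}
$$
The first limit gives $\sigma_{2j}-\sigma_j\le\frac3{2\lambda}\log2$ for all large $j$. Hence
$$
\Xi:=\sup_{1\le j\le J<\infty}\Big(\sigma_J-\sigma_j-\frac3{2\lambda}\log\frac Jj\Big)<\infty\quad\text{a.s. on }\mathcal S. \tag{3}
$$

The next lemma uses a standard branching argument and does not need (Ma).

**Lemma 4.** *Suppose that $\hat\mu$ is finite somewhere and $\mathbb P(\mathcal S)>0$. For each $\varepsilon\in(0,1)$ there are $A<\infty$ and deterministic $m_j\uparrow\infty$ such that*
$$\mathbb P_{\mathcal S}(m_j\le\sigma_j\le m_j+A)\ge1-\varepsilon\quad\text{for all }j.$$
*The same holds for $(\tau_n)$.*

*Proof.* Put $\delta=\varepsilon\mathbb P(\mathcal S)/3$ and $m_j=\inf\{t:\mathbb P(\sigma_j\le t)\ge\delta\}$. Then $\mathbb P(\sigma_j<m_j)\le\delta\le\mathbb P(\sigma_j\le m_j)$, and $m_j\uparrow\infty$ by non-explosion.

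Choose $h$ with $(1-\delta)^h\le\delta$, and let $T=\inf\{t:Z_0(t)\ge h\}$. Given the past, each newborn has a fixed positive probability of having $h$ living childless children at some time. By Lévy's zero–one law, $T<\infty$ almost surely on $\mathcal S$. Choose $A$ with $\mathbb P(\mathcal S,T>A)\le\delta$.

At time $T$, the childless individuals start independent copies of the process. If one copy reaches $j$ births within time $m_j$, then $\sigma_j\le T+m_j$. Thus $\mathbb P(T\le A,\ \sigma_j>m_j+A)\le(1-\delta)^h\le\delta$. Adding the three errors proves the claim. The proof for $\tau_n$ is identical. ∎

Finally, let $B_j\in\mathcal G_j$ be events and put $\Lambda_j=\sum_{i\le j}\mathbb P(B_i\mid\mathcal G_{i-1})$. Then
$$
\mathbb P\Big(\bigcup_{j\le J}B_j,\ \Lambda_J\le u\Big)\le u,\qquad \mathbb P\Big(\bigcap_{j\le J}B_j^c,\ \Lambda_J\ge u\Big)\le e^{-u}. \tag{4}
$$
The first bound follows from $\mathbb E\sum_j\mathbf 1_{B_j}\mathbf 1\{\Lambda_j\le u\}\le u$. The second holds because $e^{\Lambda_j}\prod_{i\le j}\mathbf 1_{B_i^c}$ is a supermartingale.

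## 3. Necessity in Theorem 1

Let
$$g_k(a)=\mathbb P(D\ge k,\ S_k\le a<L)$$
be the probability of being alive with degree at least $k$ at age $a$. It vanishes for $a<0$, and $g_0(a)=\mathbb P(L>a)$ for $a\ge0$.

With probability $e^{-q_0y}$ nothing happens before age $y$, and the life then starts afresh. So in every model
$$
g_k(a+y)\ge e^{-q_0y}g_k(a)\qquad(y\ge0,\ k\ge0). \tag{5}
$$
Also, by independence,
$$
g_k(a)=e^{-H_k}\,\mathbb E\,G_k(a-S_k),\qquad G_k(y)=\mathbf 1\{y\ge0\}\,\mathbb P(L-S_k>y\mid D\ge k). \tag{6}
$$
For $k\ge1$ this shows that $g_k$ is continuous. Let $a_k>0$ be a maximiser of $e^{-\lambda a/2}g_k(a)$, and put $\gamma_k=g_k(a_k)>0$. Then
$$
g_k(a)\le\gamma_ke^{\lambda(a-a_k)/2}\qquad(a\in\mathbb R). \tag{7}
$$

For the rest of this section, assume (Ma) and persistence. We show that an individual alive at age $a_k$ has degree at least $k$ with probability bounded away from zero, and derive both conditions from this. The first step transfers persistence to deterministic continuous times.

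**Lemma 5.** *For each $\varepsilon\in(0,1)$ there is $K\ge1$ such that, for all large $T$, some $t\in[T,T+1]$ satisfies $\mathbb P_{\mathcal S}(\mathsf i(t)>K\mathsf o(t))\le\varepsilon$.*

*Proof.* Apply Lemma 4 to $(\tau_n)$ with error $\varepsilon/5$. Let $n_T$ be the largest $n$ with $m_n+A\le T$. With $\mathbb P_{\mathcal S}$-probability at least $1-2\varepsilon/5$,
$$N(T-A)\le n_T\le N(T).$$

By (2), $N(T+1)/N(T-A)\to e^{\lambda(A+1)}$. Also, eventually $Q(t)\ge q_0Z_0(t)\ge cN(t)$, with $c$ deterministic. So for large $T$, with probability at least $1-3\varepsilon/5$,
$$
n_T\le N(t)\le Cn_T\quad\text{and}\quad Q(t)\ge cN(t)\qquad\text{for all }t\in[T,T+1].
$$
Computing the mean holding times conditionally on the discrete chain gives
$$
\int_T^{T+1}\mathbb P_{\mathcal S}(\mathsf i(t)>K\mathsf o(t))\,dt\le\frac{3\varepsilon}5+\sum_{n_T\le n\le Cn_T}\frac{\mathbb P_{\mathcal S}(\mathsf i(\tau_n)>K\mathsf o(\tau_n))}{cn}.
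$$
By persistence, the right side is less than $\varepsilon$ for large $K$, uniformly in $T$. ∎

**Proposition 6.** $\sup_{k\ge1}g_0(a_k)/\gamma_k<\infty$.

*Proof.* Suppose that $g_0(a_k)/\gamma_k\to\infty$ along a subsequence, to which we restrict. Then $\gamma_k\to0$.

Put $\varepsilon=1/10$. Take $K$ from Lemma 5, and take $m_j,A$ from Lemma 4 for $(\sigma_j)$. By (3), we may enlarge $A$ so that $\mathbb P_{\mathcal S}(\Xi>A)\le\varepsilon$.

Let $J=\lceil B/\gamma_k\rceil$, with a constant $B\ge1$ chosen below. For large $k$, Lemma 5 provides a deterministic $t\in m_J+A+a_k+[0,1]$ with
$$
\mathbb P_{\mathcal S}(\mathsf i(t)>K\mathsf o(t))\le\varepsilon. \tag{8}
$$
On an event $G$ with $\mathbb P_{\mathcal S}(G)\ge1-2\varepsilon$, every $j\le J$ satisfies
$$
0\le t-\sigma_j-a_k\le2A+1+\frac3{2\lambda}\log\frac Jj .
$$
Put $\nu=3q_0/(2\lambda)$. By (5) and (7), on $G$ and for $j\le J$,
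$$
g_l(t-\sigma_j)\ge c\,(j/J)^\nu g_l(a_k)\quad(l=0,k),\qquad g_k(t-\sigma_j)\le C\,(J/j)^{3/4}\gamma_k ,
$$
where $c,C$ do not depend on $B$ or $k$.

Given $\mathcal G_{j-1}$, the probability that $j$ is alive at time $t$ with degree at least $l$ is $g_l(t-\sigma_j)$. We now apply (4) three times. Each conclusion holds on $G$ outside an event of $\mathbb P_{\mathcal S}$-probability at most $\varepsilon$.

1. We have $\sum_{j\le J}g_k(t-\sigma_j)\ge cB/(1+\nu)$. Fix $B$ large. Then some living individual has degree at least $k$.
2. For $\delta\in(0,1)$ we have $\sum_{j\le\delta J}g_k(t-\sigma_j)\le4C\delta^{1/4}(B+1)$. Fix $\delta$ small. Then no living individual of index at most $\delta J$ has degree at least $k$.
3. With $B$ and $\delta$ fixed, $\sum_{j\le\delta J/K}g_0(t-\sigma_j)\ge c'Jg_0(a_k)\to\infty$. So for large $k$, some individual of index at most $\delta J/K$ is alive.

Hence $\mathsf i(t)>\delta J\ge K\mathsf o(t)$ with probability at least $1-5\varepsilon$. This contradicts (8). ∎

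**Proof of (C1).** Put $\kappa=\lambda/4$ and
$$v_k(a)=e^{-\kappa(a-a_k)}g_k(a)/\gamma_k.$$
For $a\ge a_k$, Proposition 6 gives $g_k(a)\le g_0(a_k)\le C\gamma_k$. For $a\le a_k$ we use (7). Together with (5), these bounds give
$$
v_k(a)\le Ce^{-\kappa|a-a_k|}\quad(a\in\mathbb R),\qquad \int v_k\ge\frac1{q_0+\kappa}.
$$
So a random variable $T_k$ with density proportional to $v_k$ satisfies $\mathbb E(T_k-a_k)^2\le C$, uniformly in $k$.

Exponentially tilting a convolution tilts each factor. By (6), $T_k$ is therefore distributed as a sum of independent $\mathrm{Exp}(q_i+\kappa)$ variables, $i<k$, and one further independent variable with density proportional to $e^{-\kappa y}G_k(y)$. This last variable has mean at most $1/\kappa$, since $G_k$ is nonincreasing on $[0,\infty)$. Comparing variances and means yields
$$
\sum_{i<k}(q_i+\kappa)^{-2}\le C,\qquad a_k\le\varphi_k+C .
$$
The first bound forces $q_i\to\infty$, and then (C1).

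The second bound gives $g_0(\varphi_k+C)\le g_0(a_k)\le C\gamma_k\le Ce^{-H_k}$. By (5),
$$
g_0(\varphi_k)\le Ce^{-H_k}\qquad(k\ge0). \tag{9}
$$

**Proof of (C2$_s$) for some $s<R$.** Choose $i_0$ with $q_{i_0}=R$. For $l\ge i_0$ put $S_l'=S_{l+1}-E_{i_0}$. By (C1) and Chebyshev's inequality, there is $C_0>0$ with $\mathbb P(|S'_l-\varphi_l|\le C_0)\ge1/2$ for all such $l$.

Computing the density of $S_{l+1}$ in two ways gives, for $a\ge\varphi_l+C_0$,
$$
q_l\,\mathbb P(S_l\le a<S_{l+1})=\mathbb E\big[Re^{-R(a-S_l')};\,S'_l\le a\big]\ge\tfrac R2e^{-R(a-\varphi_l+C_0)} .
$$
Insert this into
$$g_0(a)=\sum_le^{-H_l}\,\mathbb P(S_l\le a<S_{l+1})$$
at $a=\varphi_k+C_0$, and use (9). With $u_l=e^{R\varphi_l-H_l}$, we obtain $u_k\ge c\sum_{l=i_0}^ku_l/q_l$ for $k\ge i_0$. Absorbing finitely many terms into the constant, we find $\delta\in(0,R]$ such that
$$
u_k\ge\delta\,\Sigma_k\quad\text{for all }k\ge0,\qquad\text{where }\Sigma_k=1+\sum_{l<k}\frac{u_l}{q_l}.
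$$
It follows that $\Sigma_{k+1}\ge(1+\delta/q_k)\Sigma_k\ge e^{\delta/(2q_k)}\Sigma_k$.

In the other direction, $u_{l+1}-u_l\le u_l(e^{R/q_l}-1)\le2Ru_l/q_l$, so $u_j\le(1+2R)\Sigma_j$. For $j\le k$ we conclude that
$$
\frac{u_k}{u_j}\ge\frac{\delta}{1+2R}\,\frac{\Sigma_k}{\Sigma_j}\ge\frac\delta{1+2R}\,e^{\delta(\varphi_k-\varphi_j)/2}.
$$
This is (C2$_s$) with $s=R-\delta/2$. ∎

## 4. Sufficiency in Theorem 1

### 4.1 A single life

This subsection uses only (C1) and $\varphi_k\to\infty$.

The martingale $S_k-\varphi_k$ is bounded in $L^2$. Its limit has the law of $M$, and we denote it by $M$. For $u<R$ we have $\mathbb Ee^{u(S_k-\varphi_k)}\uparrow\Phi(u)<\infty$.

Define $Y(a)=\varphi_k$ for $S_k\le a<S_{k+1}$. The process $Y$ is independent of $\eta$, and
$$
\text{the individual is alive at age }a\ge 0\iff\eta>H(Y(a)). \tag{10}
$$
If it is alive, its degree is the $k$ with $\varphi_k=Y(a)$.

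For $S_k\le a<S_{k+1}$,
$$
S_k-\varphi_k\le a-Y(a)\le S_{k+1}-\varphi_{k+1}+1/q_k.
$$
Hence
$$
a-Y(a)\to M\quad\text{a.s. as }a\to\infty. \tag{11}
$$
Put $U=\sup_{a\ge0}(a-Y(a))$ and $V=\sup_{a\ge0}(Y(a)-a)$. Both are nonnegative. Doob's maximal inequality, applied to the submartingales $e^{u(S_k-\varphi_k)}$, gives
$$
\mathbb Ee^{uU}<\infty\quad(u<R),\qquad \mathbb Ee^{uV}<\infty\quad(u\in\mathbb R). \tag{12}
$$
By dominated convergence, $\mathbb Ee^{uM}=\Phi(u)$ for $u<R$. For $u\ge R$ this expectation is infinite, because $M$ has an independent $\mathrm{Exp}(R)$ summand.

### 4.2 Ages

For the rest of this section assume (Ma), (C1) and (C2$_s$) for some $s\ge0$, not necessarily less than $R$. Since $\varphi_{k+1}-\varphi_k\le1/R$,
$$
0\le H(y)-H(x)\le C+s(y-x)\qquad(x\le y). \tag{13}
$$

We first check the Kesten–Stigum condition. Let $\mu_k(u)=\mathbb E[e^{-uS_k};D\ge k]$ be the $k$-th term of $\hat\mu(u)$. For $u>0$,
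$$
e^{-H_k-u\varphi_k}\le\mu_k(u)\le\Phi(-u)e^{-H_k-u\varphi_k}.
$$
The sequence $\mu_k(\lambda_0)$ is decreasing and summable. Therefore $k\le C/\mu_k(\lambda_0)\le Ce^{(s+\lambda_0)\varphi_k}$. With $\delta=(\lambda-\lambda_0)/(s+\lambda_0)$, this gives $k^\delta\mu_k(\lambda)\le C\mu_k(\lambda_0)$.

The $k$-th partial sum of $\mathcal X$ is at most $k$, so the mean value theorem yields
$$
\mathbb E\mathcal X^{1+\delta}\le(1+\delta)\sum_kk^\delta\mu_k(\lambda)<\infty .
$$
Thus $e^{-\lambda t}Z(t)\to W\in(0,\infty)$ on $\mathcal S$. By (2), both $\lambda\sigma_j-\log j$ and $\lambda\tau_n-\log(pn)$ tend to $-\log W$. Subtracting cancels $W$:
$$
\tau_n-\sigma_j=x_n+\frac1\lambda\log\frac{p\ell_n}{j}+\varepsilon_n-\varepsilon_j',\qquad \varepsilon_n\to0,\quad \varepsilon'_j\to0\quad\text{a.s. on }\mathcal S. \tag{14}
$$
For an individual $j$ born by step $n$, write $Y_{j,n}=Y_j(\tau_n-\sigma_j)$.

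### 4.3 Localisation

Define the random set of indices
$$\mathcal B(\ell,K)=\{j:|\log(j/\ell)|\le K,\ \eta_j\ge\log\ell-K\}.$$

**Proposition 7.** *Given $\varepsilon,A_0>0$, there are $K$ and $n_0$ with the following property. For every $\ell\ge1$, with $\mathbb P_{\mathcal S}$-probability at least $1-\varepsilon$, simultaneously for all $n\ge n_0$ with $|\log(\ell_n/\ell)|\le A_0$:*

*(a) $|\varphi_{\Delta_n}-x_n|\le K$ and $\mathsf i(\tau_n)\in\mathcal B(\ell,K)$;*

*(b) if $s<R$, also $\mathsf o(\tau_n)\in\mathcal B(\ell,K)$.*

*Proof.* We discard finitely many events. None depends on $n$, and each has arbitrarily small probability, uniformly in $\ell$. Probabilities of events concerning only the lives are estimated under $\mathbb P$; conditioning costs a factor $1/\mathbb P(\mathcal S)$.

By (14), there is $A\ge A_0$ such that, outside a small event,
$$|\tau_n-\sigma_j-x_n-\lambda^{-1}\log(\ell/j)|\le A$$
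for all $j$ and all $n$ under consideration. Then $|H(x_n)-\log\ell|\le A$, and for $j$ born by step $n$,
$$
-A-U_j\le Y_{j,n}-x_n-\lambda^{-1}\log(\ell/j)\le A+V_j. \tag{15}
$$

*Step 1: a living individual of large degree.* Choose $A'$ with $\mathbb P(U,V\le A')\ge1/2$, and let $B\ge e^{\lambda(A+A')}$. The indices $j\in[B\ell,2B\ell]$ independently satisfy
$$U_j,V_j\le A'\quad\text{and}\quad\eta_j>\log\ell+A,$$
each with probability at least $e^{-A}/(2\ell)$. For large $B$, such an index exists outside a small event.

Since $x_n\to\infty$, this individual is born by step $n$ if $n_0$ is large. By (15),
$$x_n-K_1\le Y_{j,n}\le x_n,\qquad K_1=A+A'+\lambda^{-1}\log(2B).$$
By (10) it is alive. Hence
$$
\varphi_{\Delta_n}\ge x_n-K_1,\qquad\mathsf o(\tau_n)\le2B\ell .
$$

*Step 2: the hub.* Put $K_2=A+C+sK_1$, with $C$ from (13). By Step 1, (10), (13) and (15), the hub belongs to
$$
\mathcal C=\{j:\ \eta_j>\log\ell-K_2,\ \ j\le\ell e^{\lambda(A+K_1+V_j)}\}.
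$$
Independence of $\eta$ and $V$ gives
$$
\mathbb E\#\{j\in\mathcal C:j\le\delta\ell\}\le\delta e^{K_2},\qquad \mathbb E\#\{j\in\mathcal C:V_j>v\}\le e^{K_2}\,\mathbb E[e^{\lambda(A+K_1+V)};V>v].
$$
By (12), both bounds are small for small $\delta$ and large $v$. So outside a small event, the hub $j$ satisfies $V_j\le v$ and $\delta\ell<j\le\ell e^{\lambda(A+K_1+v)}$. Then (15) gives
$$\varphi_{\Delta_n}\le x_n+A+v+\lambda^{-1}\log(1/\delta).$$
This proves (a).

*Step 3: the oldest individual.* A living $j\le2B\ell$ has $Y_{j,n}\ge x_n-K_1-U_j$. So the oldest living individual belongs to
$$
\mathcal C'=\{j\le2B\ell:\ \eta_j>\log\ell-K_2-sU_j\}.
$$
Here
$$
\mathbb E\#\{j\in\mathcal C':j\le\delta\ell\}\le\delta e^{K_2}\mathbb Ee^{sU},\qquad \mathbb E\#\{j\in\mathcal C':U_j>v\}\le2Be^{K_2}\mathbb E[e^{sU};U>v].
$$
If $s<R$, both bounds are small for small $\delta$ and large $v$, by (12). Outside a small event, the oldest living $j$ then has $\delta\ell<j\le2B\ell$ and $\eta_j>\log\ell-K_2-sv$. This proves (b). ∎

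Take $\ell=\ell_n$, and recall that labels and indices differ by a factor of at most 2. If $s<R$, Proposition 7 shows that $(\mathbf X_n)$ is tight. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

By monotonicity, the convergence in (1) is locally uniform in $y$. Summing unit increments of $H$ shows that (C2$_s$) holds for every $s>\theta$. So Section 4 applies. Assume $\theta<R$ until Section 5.4, and take $s\in(\theta,R)$.

### 5.1 The limit object

By stationarity it suffices to consider $r=0$. Integrating out $z$ shows that the pairs $(y,m)$ of the living points form a Poisson process with intensity
$$
p\,e^{\alpha y}\,dy\;e^{\theta m}\,\mathbb P(M\in dm).
$$
The mean number of these points with $y\le y_0$ is $p\Phi(\theta)e^{\alpha y_0}/\alpha$. A point has score greater than $w$ when $y<-\lambda(w+m)$. The mean number of such points is
$$
\frac p\alpha\,\mathbb E\big[e^{\theta M}e^{-(\lambda+\theta)(w+M)}\big]=\frac p\alpha\Phi(-\lambda)e^{-(\lambda+\theta)w}.
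$$
These means are finite, continuous and unbounded. So both extremal points exist and are unique, and $e^{\mathsf O(0)}$ and $\mathsf Y(0)$ have the first two laws in (b).

For the third law, substitute $\gamma=p\Phi(\theta)e^{\alpha y}/\alpha$. The living points become a unit-rate Poisson process on $(0,\infty)$, with i.i.d. marks $m$ of law $e^{\theta m}\mathbb P(M\in dm)/\Phi(\theta)$. This tilt replaces each rate $q_i$ by $q_i-\theta$. Hence $v=e^{-(\lambda+\theta)m}$ is distributed as a constant multiple of $\Theta$. The point of largest score is the one minimising $\gamma/v$.

Fix $u\geq1$. A point $(\gamma,v)$ has the largest score and satisfies $e^{y-\mathsf O(0)}\le u$ exactly when no other point $(\gamma',v')$ has
$$\gamma'<\gamma\max(v'/v,u^{-\alpha}).$$
By the Mecke formula,
$$
\mathbb P\big(e^{\mathsf I(0)-\mathsf O(0)}\le u\big)=\mathbb E\int_0^\infty\exp\big(-\gamma\,\mathbb E[\max(\Theta'/\Theta,u^{-\alpha})\mid\Theta]\big)\,d\gamma=F(u).
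$$
Since $\mathbb E\Theta<\infty$, we have $F(u)>0$. Since $\Theta'$ takes arbitrarily small values, the denominator in the definition of $F(u)$ strictly exceeds $\mathbb E\Theta$. So $F(u)<1$.

### 5.2 Convergence

We prove a stronger form of (a).

**Claim.** *Let $G\subseteq\mathcal S$ have positive probability, and let $\zeta$ be a finite random variable determined by the lives. Let $n_1,\dots,n_k$ be possibly random steps with $\log(\ell_{n_i}/\ell_n)\to r_i+\zeta$ almost surely on $\mathcal S$. Then, under $\mathbb P(\cdot\mid G)$,*
$$
\big(\mathbf X_{n_i},\ \mathbf 1\{I_{n_i}=O_{n_i}\}\big)_{i\le k}\Rightarrow\big(\mathbf X(r_i+\zeta),\ \mathbf 1\{\mathsf I(r_i+\zeta)=\mathsf O(r_i+\zeta)\}\big)_{i\le k},
$$
*where $\Pi$ is independent of $\zeta$.*

*Proof.* Put $y_j=\log(j/(p\ell_n))$ and $z_j=\eta_j-\log\ell_n$. Call $j$ a *candidate* if $|y_j|\le K$ and $z_j\ge-K$. Let $\Pi_n^K$ consist of the points $(y_j,z_j,M_j)$ of the candidates. Let $\Pi^K$ be the restriction of $\Pi$ to the same region.

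Under $\mathbb P$, indices contribute independently, each with probability at most $e^K/\ell_n\to0$. The mean measure of $\Pi_n^K$ converges weakly to the finite intensity measure of $\Pi^K$. The Poisson limit theorem gives $\Pi_n^K\Rightarrow\Pi^K$.

For each fixed $J$, the process $\Pi_n^K$ is independent of $\mathcal G_J$ once $n$ is large. Any bounded function of the lives, such as $\mathbf 1_Gf(\zeta)$ with $f$ bounded, can be approximated in $L^1$ by $\mathcal G_J$-measurable functions. It follows that under $\mathbb P(\cdot\mid G)$,
$$(\Pi_n^K,\zeta)\Rightarrow(\Pi^K,\zeta),$$
with independent components in the limit.

The expected number of candidates is bounded, and candidates are selected independently of the processes $Y_j$. By (11),
$$
\max_{j\text{ candidate}}\ \sup_{a\ge a_0}|a-Y_j(a)-M_j|\to0
$$
in probability as $a_0\to\infty$, uniformly in $n$.

Fix $i$ and write $r=r_i+\zeta$. Since $n_i\to\infty$, the ages of the candidates at step $n_i$ tend to infinity, by (14). Now (2), (14) and (1) give the following, uniformly over candidates and with errors tending to zero in probability:
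$$
\begin{aligned}
\log\big(N(\sigma_j)/\ell_{n_i}\big)&=y_j-r+o(1),\\
Y_{j,n_i}-x_{n_i}&=(r-y_j)/\lambda-M_j+o(1),\\
H(Y_{j,n_i})-\log\ell_n&=r+\theta\big((r-y_j)/\lambda-M_j\big)+o(1).
\end{aligned}
$$
Almost surely no point of $\Pi^K$ satisfies $z=r+\theta w_r$, and no two points have the same $y$ or the same score. By (10) and the continuous mapping theorem, the claimed convergence holds when the oldest individual and the hub are chosen among candidates only and $\Pi$ is replaced by $\Pi^K$. (Assign an arbitrary fixed value when none is alive.)

It remains to remove the truncation. Apply Proposition 7 with $\ell=\ell_n$ and $A_0$ large. For large $K$ and $n$, the true hub and the true oldest individual at all the steps $n_i$ are candidates with probability close to one. By Section 5.1, the corresponding extremal points of $\Pi$ lie in $\Pi^K$ with probability close to one. Letting $K\to\infty$ proves the claim. ∎

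### 5.3 Parts (a)–(d)

Parts (a) and (b) follow from the claim with $\zeta=0$ and $G=\mathcal S$, together with Section 5.1.

For (c), the claim gives $\mathbb P(I_n\le uO_n\mid G)\to F(u)\in(0,1)$ for every $u\ge1$ and every $G\subseteq\mathcal S$ of positive probability. Therefore the events
$$
\mathcal S\cap\{I_n\ne O_n\text{ for all }n\ge n_0\}\quad\text{and}\quad\mathcal S\cap\{I_n\le uO_n\text{ for all }n\}
$$
are null for every $n_0$ and $u$.

For (d), suppose first that $n'/n\to u\in(0,\infty)$. The equation defining $x_n$ shows that $x_{n'}-x_n$ is bounded. Then (1) gives $(\lambda+\theta)(x_{n'}-x_n)\to\log u$, and so
$$
\log(\ell_{n'}/\ell_n)\to\frac{\theta}{\lambda+\theta}\log u .
$$
Now take $n=\lceil e^{\lambda t}\rceil$ and $n_i=N(t_i)\sim(W/p)e^{\lambda t_i}$. Along any sequence $t\to\infty$, the claim applies with $\zeta=\frac\theta{\lambda+\theta}\log(W/p)$ on $\mathcal S$. Since $O_n\to\infty$ and $N(t)\sim(W/p)e^{\lambda t}$,
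$$
\lambda(I^{\rm ct}_{t_i}-O^{\rm ct}_{t_i})=\log(I_{n_i}/O_{n_i})+o(1).
$$
By stationarity, the independent shift $\zeta$ does not affect the limit law.

### 5.4 The case $\theta\ge R$

Proposition 7(a) still shows that $\log(I_n/\ell_n)$ is tight. By (10), (11), (1) and Fatou's lemma,
$$
\liminf_n\ell_ng_0(x_n)=\liminf_n\mathbb E\,e^{H(x_n)-H(Y(x_n))}\ge\mathbb Ee^{\theta M}=\infty .
$$
By (5), $\ell_n\mathbb P(L>x_n+A)\to\infty$ for every fixed $A>0$.

Fix $\delta>0$. By (14), there is $A$ such that, with $\mathbb P_{\mathcal S}$-probability tending to one, all $j\in[\delta\ell_n/2,\delta\ell_n]$ have age in $[0,x_n+A]$ at step $n$. Their lifetimes are i.i.d. under $\mathbb P$, so with probability tending to one at least one exceeds $x_n+A$. Thus $O_n/\ell_n\to0$ in probability, and $I_n/O_n\to\infty$. ∎

## 6. Proof of Theorem 3

### Part (a)

Let $b_i=i+1$. Let $d_i=3$ if $e^{r^3}\le i<e^{r^3+r}$ for some integer $r\ge2$, and $d_i=1$ otherwise. Then $R=2$ and (C1) holds. For $u>0$,
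$$
\hat\mu(u)\le\sum_{k\ge1}\prod_{i=1}^k\frac i{i+1+u}=\frac1u,\qquad\text{while}\qquad\hat\mu(0+)\ge\frac12+\frac13+\frac14>1.
$$
So (Ma) holds.

We have $\varphi_k=\log k+O(1)$ and $H_k=\log k+O((\log k)^{2/3})$, so $H(x)/x\to1$. By (10), and because all death rates are at least 1,
$$
\mathbb P(V\le A)\,e^{-H(t+A)}\le\mathbb P(L>t)\le e^{-t}.
$$
Taking $A$ large shows that $-t^{-1}\log\mathbb P(L>t)\to1$.

Across the $r$-th block, however, $\varphi_k$ increases by $r+O(1)$ and $H_k$ increases by $3r+O(1)$. So (C2$_s$) fails for every $s<3$, and Theorem 1 rules out persistence. ∎

### Part (b)

We insert blocks of very large birth rates, as in [8, 11], but keep them short enough to avoid explosion.

**Construction.** Let $d_i\equiv1$. Start from the birth sequence $1,2,3,\dots$. For each $r\ge1$, insert after the original entry $k_r$ a block of
$$\beta_r=\lfloor2^{-r-4}k_r^3\rfloor$$
entries equal to $2^r\beta_r$. The integers $3\le k_1<k_2<\cdots$ are chosen below, with $\beta_r\ge1$.

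Then $R=2$, (C1) holds and $\varphi_k\to\infty$. The sequence $H_k-\varphi_k$ converges, so $H(x)=x+O(1)$ for $x\geq0$, and (C2$_1$) holds. As in part (a), $\mathbb ED>1$, so $\mathbb P(\mathcal S)>0$. Moreover,
$$
\hat\mu(2)\le\sum_{k\ge1}\frac6{(k+1)(k+2)(k+3)}+\sum_r\frac{6\beta_r}{k_r^3}\le\frac12+\frac38<1 .
$$

Suppose that $k_1,\dots,k_{r-1}$ have been chosen. The model with only these blocks has $\hat\mu(u)<\infty$ for all $u>0$. It satisfies (Ma) with a parameter $\lambda_r<2$. In that model $\varphi_k=\log k+O(1)$, so Theorem 1 gives
$$\frac{\log\Delta_n}{\log n}\to\frac1{1+\lambda_r}>\frac13$$
in probability on survival.

Put $J_r=\lfloor\beta_r/r^2\rfloor$, which is of order $k_r^3$ for fixed $r$. The $r$-th block starts at degree $k_r+\sum_{i<r}\beta_i$. We can therefore choose $k_r$ so large that $J_r\ge r$ and the following event has probability at most $1/r$: the process is alive at step $J_r$, and no vertex has yet reached that degree. This probability is the same in the final model, because the two models agree until that degree is reached.

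The first vertex to reach the block produces all $\beta_r$ of its children from that block within one time unit, with probability at least $1-2^{1-r}$. Since $\tau_{J_r}\le\sigma_{J_r}$, we get $\mathbb P_{\mathcal S}(\sigma_{\beta_r}\le\sigma_{J_r}+1)\to1$. Writing $J=rJ_r$, this implies
$$
\mathbb P_{\mathcal S}(\sigma_{rJ}-\sigma_{J/r}\le1)\to1\qquad(r\to\infty). \tag{16}
$$

**Failure of persistence.** Apply Lemma 4 with error $1/100$ to $(\sigma_j)$ and to $(\tau_n)$, obtaining centrings $m_j$ and $m'_n$. The increments $m'_{n+1}-m'_n$ are bounded, because $\mathbb E[\tau_{n+1}-\tau_n\mid\mathcal S]\le1/R$. So we can choose deterministic $n=n(r)$ with $m'_n=m_J+\log J+O(1)$.

By (16), there is a constant $A$ such that, for large $r$, with $\mathbb P_{\mathcal S}$-probability at least $0.9$,
$$
|\tau_n-\sigma_j-\log J|\le A\qquad\text{for all }j\in[J/r,rJ].
$$
We work on this event, and note that $L\sim\mathrm{Exp}(1)$.

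First, choose a constant $B$ such that, with $\mathbb P_{\mathcal S}$-probability at least $0.9$, some $j\in[J,BJ]$ has $L_j>\log J+A$. For $r\geq B$, this gives $\mathsf o(\tau_n)\le BJ$.

Next, fix any $K\ge1$. Since $H(x)=x+O(1)$, we can choose $v$ such that, with $\mathbb P_{\mathcal S}$-probability at least $0.9$, all $j\le KBJ$ have $\eta_j\le H(\log J+v)$. By (10), none of these is alive with $Y_{j,n}>\log J+v$.

Finally, $M$ is unbounded below. Indeed, $S_k-\varphi_k$ has support $[-\varphi_k,\infty)$, and the independent remainder of $M$ has mean zero. By (11), for a large constant $v'$ and all large $r$, the event
$$
M<-v-A-1,\qquad V\le v',\qquad|a-Y(a)-M|\le1\ \text{ for all }a\ge\log J-A
$$
has probability at least $c>0$. Independently, $\eta>H(\log J+A+v')$ with probability at least $c/J$. So with probability tending to one, some $j\in[J,rJ]$ has both properties. This individual is alive at step $n$, with $Y_{j,n}>\log J+v$.

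Hence $\mathsf i(\tau_n)>KBJ\ge K\mathsf o(\tau_n)$ with $\mathbb P_{\mathcal S}$-probability at least $0.7-o(1)$. Since $K$ is arbitrary, persistence fails. ∎
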